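\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\p{\partial}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[subsection]

\begin{document}
\title[Nonpositive curvature by drilling]{Embedding $3$-manifolds in closed
nonpositively curved $3$-manifolds by drilling one curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roushon proved that the fundamental group of a compact orientable irreducible
$3$-manifold $M$, with nonempty incompressible boundary of higher genus, is a
subgroup of the fundamental group of a closed $3$-manifold $P$ which is Seifert
fibered or nonpositively curved. This is the key step in his work on the Fibered
Isomorphism Conjecture for $3$-manifold groups. We give a short proof: double
$M$, drill out one homotopically nontrivial curve, and double again. As in the
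original proof, the metric comes from Leeb's theorem, but no gluing map or
auxiliary manifold has to be found and no JSJ decomposition has to be examined.
The manifold $P$ so obtained is always nonpositively curved, and it retracts
onto $M$.
\end{abstract}

\maketitle

\section{Introduction}

In this article $3$-manifolds are smooth, connected and orientable. A boundary
component is {\it incompressible} if it is $\pi_1$-injective, and
{\it nonpositively curved} refers to the sectional curvature of a smooth
Riemannian metric. See \cite{He} for the basic facts of $3$-manifold topology.

\subsection{Nonpositive curvature and $3$-manifolds with boundary}

Following \cite{R1}, let $\mathcal C$ be the class of compact irreducible
$3$-manifolds whose boundary is nonempty and consists of incompressible surfaces
of genus $\geq 2$. The main theorem of \cite{R2} (theorem 1.1.1 there) embeds
$\pi_1(M)$, for every $M\in{\mathcal C}$, in the fundamental group of a closed
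$3$-manifold which is Seifert fibered or nonpositively curved. We prove it in
the following slightly stronger form.

\begin{thm}\label{npc}
Let $M$ be a compact irreducible $3$-manifold whose boundary is nonempty and
consists of incompressible surfaces of genus $\geq 1$; for example, let
$M\in{\mathcal C}$. Then $M$ is a submanifold and a retract of a closed
nonpositively curved $3$-manifold $P$. In particular $\pi_1(M)$ is a subgroup of
$\pi_1(P)$.
\end{thm}

Let us compare the proof with the earlier ones. They share with it one geometric
input, Leeb's work \cite{L} on Haken manifolds with empty or toral boundary,
which rests on Thurston's hyperbolization theorem. Leeb constructs a
nonpositively curved metric if the boundary is nonempty, or if the JSJ
decomposition has an atoroidal piece. His results do not apply to a member of
$\mathcal C$, nor to its double when that is a graph manifold. The problem is
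therefore to place $M$ inside a manifold to which they do apply.

Both earlier solutions close up $M$ and aim at an atoroidal piece. In \cite{R2}
two copies of $M$ are glued by pseudo-Anosov maps, chosen so that their essential
annuli do not join up to form tori. This uses the Nielsen--Thurston
classification, the JSJ theory of annuli, and an analysis of the tori and Seifert
pieces of the result. A shorter route is to cap off each boundary component with
a compact hyperbolic manifold with totally geodesic boundary, a standard device
for which see, for instance, the proof of corollary 1.3 in \cite{S}. Here one
needs such a hyperbolic manifold for every genus, and an argument that the capped
manifold is not a graph manifold. A closely related result is Bridson's extension
of Leeb's theorem to the interior of a manifold with boundary of higher genus
(\cite{B}, theorem 4.3).

We aim at Leeb's other alternative and {\it create} a torus boundary component,
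by drilling a curve out of one half of the double of $M$. The other half is
untouched and is still a retract. All that has to be checked is that the drilled
manifold is irreducible and is not a solid torus.

\begin{rem}
Roushon had already treated manifolds that come with a torus boundary component,
by doubling twice and applying \cite{L} (\cite{R1}, corollary 4.1, and \cite{R2},
remark 1.1.1). Our two doublings are taken from that argument. The step we add is
the drilling between them, which makes it work for the class $\mathcal C$. The
cut-and-paste facts used below are classical, and their proofs are included for
completeness.
\end{rem}

\subsection{The FIC for $B$-groups}

Write FIC for the Fibered Isomorphism Conjecture of Farrell and Jones \cite{FJ}
for stable topological pseudoisotopy. A group $\Gamma$ satisfies the FICwF if
$\Gamma\wr F$ satisfies the FIC for every finite group $F$. A {\it $B$-group} is
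a group with a finite index subgroup isomorphic to $\pi_1(M)$ for some
$M\in{\mathcal C}$. From Theorem \ref{npc} we recover the Key Lemma of \cite{R2},
now without a separate Seifert fibered case.

\begin{thm}[Roushon]\label{key}
Every $B$-group satisfies the FICwF.
\end{thm}

The applications in \cite{R2} to $3$-manifold groups, $4$-manifold groups and
poly-surface groups are deduced there from this statement, and we do not repeat
them. For later and more general results on the conjecture see \cite{E}.

\section{Proofs of Theorem \ref{npc} and Theorem \ref{key}}

\subsection{Proof of Theorem \ref{npc}}

We begin by stating the part of Leeb's work that we use.

\medskip
\noindent
{\bf Fact 1} (\cite{L}, theorems 3.2 and 3.3). {\it A compact irreducible
$3$-manifold $N$ whose boundary is a nonempty union of incompressible tori has a
nonpositively curved metric which is flat near $\p N$ and for which $\p N$ is
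totally geodesic.}

\medskip
Such an $N$ is Haken in the sense of \cite{L}: it is aspherical by the sphere
theorem, and a boundary torus pushed inside is a closed incompressible surface.
The two theorems cover, respectively, the case where all its pieces are Seifert
fibered and the case where some piece is atoroidal. The behavior of the metric at
the boundary is specified in sections 1 and 2.1 of \cite{L}.

Let $M$ be as in Theorem \ref{npc}. Let $D=M\cup_{\p M}M'$ be its double, where
$M'$ is a second copy of $M$, and let $r:D\to M$ be the retraction which folds
$M'$ onto $M$.

\begin{lemma}\label{double}
$D$ is irreducible.
\end{lemma}

\begin{proof}
Isotope a given sphere $\Sigma\subset D$ to meet $\p M$ transversely in as few
circles as possible. If there are any, take an innermost disc $E\subset\Sigma$,
so that $E\cap\p M=\p E$ and $E$ lies in one half of $D$. By incompressibility
$\p E$ bounds a disc $E'\subset\p M$, and by irreducibility $E\cup E'$ bounds a
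ball in that half. Pushing this ball across $E'$ removes the circles of
$\Sigma\cap\p M$ lying in $E'$, including $\p E$, and creates none. This
contradicts minimality. So $\Sigma$ lies in one half of $D$, where it bounds a
ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{npc}]
The group $\pi_1(M)$ contains the fundamental group of a closed surface of genus
$\geq1$, so it is not cyclic. Choose a simple closed curve $\gamma$ in the
interior of $M'$ which is not null-homotopic in $M'$; a nonseparating curve of
the boundary, pushed inside, will do. Then $r(\gamma)$ is not null-homotopic in
$M$, so $\gamma$ is not null-homotopic in $D$. Let $V$ be a closed tubular
neighborhood of $\gamma$ in the interior of $M'$, and put
$$N=D-\operatorname{int}V.$$
The boundary of $N$ is a torus. Moreover $M\subset N$, and $r$ restricts to a
retraction $N\to M$. Hence $\pi_1(N)$ contains $\pi_1(M)$ and is not cyclic.

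\medskip
\noindent
{\bf $N$ is irreducible.} By Lemma \ref{double}, a sphere in the interior of $N$
bounds a ball $B\subset D$. Since $V$ is connected and misses the sphere, it lies
in $B$ or is disjoint from $B$. The first is impossible because $\gamma$ is not
null-homotopic in $D$. So $B\subset N$.

\medskip
\noindent
{\bf $\p N$ is incompressible.} Otherwise the loop theorem (\cite{He}, chapter 4)
gives a compressing disc $\Delta$. A regular neighborhood of $\p N\cup\Delta$ is
a solid torus with an open ball removed. Its boundary sphere bounds a ball in
$N$, necessarily on the side away from $\p N$. So $N$ is a solid torus, which is
impossible as $\pi_1(N)$ is not cyclic.

\medskip
Now give $N$ the metric of Fact 1. As it is flat near the totally geodesic
boundary, a collar of $\p N$ is isometric to a product
$\p N\times[0,\varepsilon)$. The metric therefore doubles to a smooth
nonpositively curved metric on the double $P$ of $N$, which is a closed
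$3$-manifold. Folding $P$ onto $N$ and then applying $r$ retracts $P$ onto $M$.
In particular $\pi_1(M)\to\pi_1(P)$ is injective.
\end{proof}

\begin{rem}
Essential annuli in $M$, the source of the difficulty in \cite{R2}, play no role.
They may well double to incompressible tori, and $N$ need not have an atoroidal
piece. For example, let $M=S\times[0,1]$ with $S$ closed of genus $\geq2$, and
let $\gamma$ lie in a level surface. Then $N$ is a graph manifold, obtained by
gluing the product of a circle with $S$ cut along $\gamma$ to the product of a
circle with a pair of pants. Closed graph manifolds can fail to be nonpositively
curved (\cite{L}, section 4), but those with nonempty boundary cannot.
\end{rem}

\subsection{Proof of Theorem \ref{key}}

The deduction follows \cite{R2} and uses two known facts.

\medskip
\noindent
{\bf Fact 2} (Farrell and Jones; see \cite{R1}, theorem 4.1, and \cite{FJ},
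theorem A.8). {\it The fundamental group of a closed nonpositively curved
manifold of any dimension satisfies the FICwF. The FIC passes to subgroups.}

\medskip
\noindent
{\bf Fact 3} (Kaloujnine and Krasner; see the algebraic lemma of \cite{FR}).
{\it If $A$ is a normal subgroup of finite index in a group $G$, then $G$ embeds
in $A\wr(G/A)$.}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\Gamma$ contain $\pi_1(M)$ with finite index, where $M\in{\mathcal C}$, and
let $K$ be the intersection of the conjugates of $\pi_1(M)$ in $\Gamma$. By
Theorem \ref{npc}, $K$ embeds in $\pi_1(P)$ for a closed nonpositively curved
manifold $P$. Let $F$ be a finite group. The subgroup $K^F$ is normal in
$\Gamma\wr F$, with finite quotient $H=(\Gamma/K)\wr F$. Fact 3 gives embeddings
$$\Gamma\wr F\hookrightarrow K^F\wr H\hookrightarrow\pi_1(P^{|F|})\wr H.$$
The Riemannian product $P^{|F|}$ is closed and nonpositively curved, so
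$\Gamma\wr F$ satisfies the FIC by Fact 2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M.R. Bridson, {\it On the subgroups of semihyperbolic groups}, in
Essays on geometry and related topics, Monogr. Enseign. Math. {\bf 38} (2001),
85--111.

\bibitem{E} N.-E. Enkelmann, W. L\"uck, M. Pieper, M. Ullmann and C. Winges,
{\it On the Farrell--Jones conjecture for Waldhausen's $A$-theory}, Geom. Topol.
{\bf 22} (2018), 3321--3394.

\bibitem{FJ} F.T. Farrell and L.E. Jones, {\it Isomorphism conjectures in
algebraic $K$-theory}, J. Amer. Math. Soc. {\bf 6} (1993), 249--297.

\bibitem{FR} F.T. Farrell and S.K. Roushon, {\it The Whitehead groups of braid
groups vanish}, Internat. Math. Res. Notices (2000), no. 10, 515--526.

\bibitem{He} J. Hempel, {\it $3$-manifolds}, Annals of Mathematics Studies
{\bf 86}, Princeton University Press, 1976.

\bibitem{L} B. Leeb, {\it $3$-manifolds with(out) metrics of nonpositive
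curvature}, Invent. Math. {\bf 122} (1995), 277--289; arXiv:dg-ga/9410002.

\bibitem{R1} S.K. Roushon, {\it The Farrell--Jones isomorphism conjecture for
$3$-manifold groups}, J. K-Theory {\bf 1} (2008), 49--82; arXiv:math/0405211.

\bibitem{R2} S.K. Roushon, {\it The isomorphism conjecture for $3$-manifold
groups and $K$-theory of virtually poly-surface groups}, J. K-Theory {\bf 1}
(2008), 83--93; arXiv:math/0408243.

\bibitem{S} H. Sun, {\it Two aspects of graph $3$-manifold groups}, preprint
(2026), arXiv:2607.04326.

\end{thebibliography}
\end{document}
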